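\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cbF}{\overline{\mathbf{F}}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\lbar}[1]{\overline{#1}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
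\DeclareMathOperator{\val}{val}

\title{Obstructions to localizing mod~$p$ representations of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a split reductive group over a $p$-adic field~$F \ne \bQ_p$, we show that every irreducible smooth mod~$p$ representation is a subquotient of every nonzero injective one with the same central character. Hence the category has no nontrivial stable localizing subcategory. For any~$F$ and any connected Dynkin diagram, we also show that Hecke eigenvalues admit no nonconstant parametrization by a separated scheme, except in type~$A_1$ over~$\bQ_p$.
\end{abstract}

\maketitle

\section{Introduction.}
Let~$F$ be a finite extension of~$\bQ_p$, with integers~$\mO$, uniformizer~$\varpi$, and residue field $k \subset \cbF_p$.
Let~$G/\mO$ be a split connected reductive group which is not a torus, with centre~$Z$, and put $K = G(\mO)$.
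Algebraic groups and their groups of $F$-points are denoted by the same letter.
Choose a smooth character $\zeta: Z \to \cbF_p^\times$, and let~$\mA$ be the category of smooth $\cbF_p[G]$-representations with central character~$\zeta$.
A Serre weight is an irreducible smooth representation~$\sigma$ of~$KZ$ on which~$Z$ acts by~$\zeta$. We write
\[
I_\sigma = \cInd_{KZ}^G(\sigma), \qquad \mH(\sigma) = \End_G(I_\sigma).
\]
A full subcategory of~$\mA$ is localizing if it is closed under subquotients, extensions and direct sums. It is stable if it is also closed under injective envelopes.

\begin{thm}\label{maintheorem}
Assume that $F \ne \bQ_p$. Then
\begin{enumerate}
\item $I_{\sigma'}$ is a subquotient of~$I_\sigma$ for any two Serre weights $\sigma, \sigma'$,
\item every~$I_\sigma$, and so every irreducible object of~$\mA$, is a subquotient of every nonzero injective object of~$\mA$, and
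\item the only stable localizing subcategories of~$\mA$ are~$0$ and~$\mA$.
\end{enumerate}
\end{thm}

The irreducible objects in part~(2) need not be admissible, and non-admissible ones do exist~\cite{LeSingh}.
If two irreducible objects are called linked when one occurs in the injective envelope of the other, the theorem says that any two of them are linked.

Our second result includes the groups over~$\bQ_p$.
By a \emph{parametrization} of~$\mA$ we mean a separated $\cbF_p$-scheme~$X$ together with morphisms $f_\sigma : \Spec \mH(\sigma) \to X$, one for each Serre weight, with the following property. If $\pi \in \mA$ is admissible and indecomposable, then all systems of Hecke eigenvalues on the spaces $\Ext^i_K(\sigma, \pi)$, for all~$\sigma$ and for $i = 0, 1$, have the same image in~$X$.
One should think of this image as a semisimple Langlands parameter of~$\pi$.

\begin{thm}\label{parametrization}
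Assume that the Dynkin diagram of~$G$ is connected and, if $F = \bQ_p$, that it is not of type~$A_1$.
Then for every parametrization of~$\mA$ the morphisms~$f_\sigma$ are constant, with the same value.
\end{thm}

\subsection{The work of Dotto--Emerton--Gee and Ardakov--Schneider.}
By~\cite{Dotto} and~\cite{AScentres}, the centre of~$\mA$ is too small to support a Bernstein decomposition.
An element of the centre defines a parametrization with values in the affine line, and the main step of~\cite{Dotto} is that these are constant.
One can still hope for a substitute that is not affine.
For $\GL_2(\bQ_p)$ with $p \geq 5$, Dotto, Emerton and Gee~\cite{DEG} show that~$\mA$ localizes over a chain of projective lines, which is the target of a nonconstant parametrization. This is one of the tools in their categorical Langlands correspondence~\cite{DEGcat}.
Ardakov and Schneider define a sheaf of centres on the stable localizing subcategories of a Grothendieck category~\cite{ASsheaf}, and construct a family of such subcategories for $\SL_2(\bQ_p)$~\cite{ASstability}.

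The introduction of~\cite{DEG} records the expectation that no such theory exists for other general linear groups, on the basis of the geometry of the Emerton--Gee stack.
Theorem~\ref{parametrization} confirms a precise form of this expectation for all of them.
Theorem~\ref{maintheorem} shows that when $F \ne \bQ_p$ the sheaf of~\cite{ASsheaf} has no nontrivial open sets to be evaluated on. It also shows that no nonzero injective object of~$\mA$ is locally admissible, in contrast with the case of $\GL_2(\bQ_p)$~\cite{Paskunas}.

The closest earlier results concern the size of universal supersingular modules.
For~$\GL_2(F)$ they are studied in~\cite{Morra, Schein, Hendel}, and Morra found compact inductions inside them for generic weights over unramified fields.
For certain generic weights of~$\GL_n$ over unramified fields, \cite{FLLMR} finds infinitely many principal series among their subquotients.
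Koziol~\cite{Koziol} found supersingular Hecke modules in the cohomology of principal series, a phenomenon close to lemma~\ref{relations}.
The finiteness argument in lemma~\ref{models} is a variant of those of Emerton~\cite{Emertoncoherent}, Schraen~\cite{Schraen} and Wu~\cite{Wu}.

\subsection{Remarks on our assumptions.}
There is no restriction on~$p$, on the ramification of~$F$, or on the Serre weights.
Theorem~\ref{maintheorem} is false for $\GL_2(\bQ_p)$. We have not been able to decide whether it holds for split groups of higher rank over~$\bQ_p$, for which we only prove theorem~\ref{parametrization}.
We also make no claim about the graph of $\Ext^1$-groups between irreducible objects: since~$\mA$ is not locally finite, this is a different question from linkage through injective envelopes.

\subsection{The case of~$\GL_2(F)$.}
We outline the proof of theorem~\ref{maintheorem} for this group, where $\mH(\sigma) = \cbF_p[\sT]$.
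To a representation~$\pi$ we attach vector spaces~$\sO^i(\pi)$, which are the generic fibres of its derived ordinary parts.
A nonzero vector in~$\sO^0(\pi)$ gives rise to an embedding of a compact induction in~$\pi$.
When $F \ne \bQ_p$, the operator~$\sT$ is invertible on $\sO^0(I_\sigma)$ and nilpotent on $\sO^1(I_\sigma) \ne 0$.
So $I_\sigma/\sT^n I_\sigma$ contains another compact induction. Iterating, one reaches every Serre weight, which gives part~(1).

For part~(2) we need a map from~$I_\sigma$ to a given injective~$J$ whose kernel is small.
We enumerate the vectors~$w$ that should survive, and define the map on an increasing sequence of subrepresentations~$R_n$.
At each step we find a compact induction in the image of $\langle G \cdot w\rangle$ in~$I_\sigma/R_n$, and send it nontrivially to~$J$ using part~(1).
The difficulty is to ensure that such a compact induction always exists. This is achieved by keeping track of the map that $I_\sigma/R_n \to Y$ induces on~$\sO^0$, for a fixed quotient~$Y$.
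In higher rank we run the same process in a Levi subgroup with generic central character, and induce.

\section{Preliminaries.}

\subsection{Conventions.}
Replacing~$G$ by a central extension by a split torus changes neither~$\mA$ nor its parametrizations. So we assume that the derived group of~$G$ is simply connected.
Fix opposite Borel subgroups $B = TU$ and~$\lbar B$ over~$\mO$, with simple roots~$\Delta$ and Weyl group~$W$, and put
\[
T^+ = \{t \in T : \val \alpha(t) \geq 0 \text{ for all } \alpha \in \Delta\}.
\]
If $P = MN$ is a standard parabolic subgroup, we write $\lbar P = M \lbar N$ for its opposite, $\Delta_M$ for the simple roots of~$M$, and~$Z_M$ for its centre. We put $K_M = M(\mO)$, $N_0 = N(\mO)$ and $\lbar N_0 = \lbar N(\mO)$.
We write~$M_\alpha$ for the standard Levi subgroup with simple root~$\alpha$.

The functor $\Ind_{\lbar P}^G$ is exact, and it is fully faithful~\cite{Vigneras}.
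If~$\pi$ is a smooth $M$-representation, $y \in \pi$, and $N' \subset N$ is a compact open subgroup, let $[N', y] \in \Ind_{\lbar P}^G \pi$ be the function supported on $\lbar P N'$ with value~$y$ on~$N'$. For $m \in M$ and $N' \subset N''$ we have
\begin{equation}\label{opencell}
m[N', y] = [mN'm^{-1}, my], \qquad \sum_{n \in N''/N'} n[N', y] = [N'', y].
\end{equation}

\subsection{Serre weights.}
A Serre weight~$\sigma$ is determined by the character~$\chi_\sigma$ of~$T(k)$ on the line~$\sigma^{U(k)}$, together with the set $\Delta(\sigma)$ of simple roots~$\alpha$ such that $M_\alpha(k)$ preserves this line.
Every subset of $\{\alpha : \chi_\sigma \circ \alpha^\vee = 1\}$ occurs as~$\Delta(\sigma)$.
The space $\sigma_M = \sigma^{N(k)} \cong \sigma_{\lbar N(k)}$ is an irreducible $M(k)$-representation, with parameter $(\chi_\sigma, \Delta(\sigma) \cap \Delta_M)$.
We call~$\sigma$ $M$-regular if $\Delta(\sigma) \subset \Delta_M$.
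For a character~$\chi$ of~$T(k)$ compatible with~$\zeta$, let~$\sigma_\chi$ be the Serre weight with parameter $(\chi, \emptyset)$, and put $I_\chi = I_{\sigma_\chi}$.
Two such characters differ by a product of simple roots, because $Z(k)$ is the common kernel of the simple roots on~$T(k)$.

\subsection{Satake transform and change of weight.}
Frobenius reciprocity gives
\[
\Hom_G(I_\sigma, \Ind_{\lbar P}^G \pi) = \Hom_M(\cInd_{K_MZ}^M \sigma_M, \pi)
\]
when~$Z$ acts on~$\pi$ by~$\zeta$.
The identity map corresponds to a map $\iota: I_\sigma \to \Ind_{\lbar P}^G \cInd_{K_MZ}^M \sigma_M$, and the isomorphism is equivariant for the Satake transform from~$\mH(\sigma)$ to the Hecke algebra of~$\sigma_M$.

\begin{pp}\label{Satake}
\leavevmode
\begin{enumerate}
\item For $M = T$, the Satake transform identifies $\mH(\sigma)$ with the span of~$T^+$ in the integral domain $\End_T(\cInd_{T(\mO)Z}^T \chi_\sigma)$. We write~$\sT_t$ for the operator corresponding to~$t \in T^+$.
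\item The map~$\iota$ is injective. If~$\sigma$ is $M$-regular then $\iota(y) = [N_0, y]$ for $y \in \sigma_M$, and~$\iota$ becomes an isomorphism on inverting~$\sT_z$, for any $z \in Z_M$ with $\val \alpha(z) > 0$ for all $\alpha \in \Delta \setminus \Delta_M$.
\item There is a nonzero map $I_{\sigma'} \to I_\sigma$ if and only if $\chi_{\sigma'} = \chi_\sigma$. Such maps are injective and Hecke-equivariant.
\item If $\chi_{\sigma'} = \chi_\sigma$ and $\Delta(\sigma) = \Delta(\sigma') \sqcup \{\beta\}$, and $z \in T^+$ satisfies $\val\beta(z) > 0$, there are maps $I_\sigma \rightleftarrows I_{\sigma'}$ whose composites have Satake transform $z^2(1 - \beta^\vee(\varpi)^{-1})$.
\end{enumerate}
\end{pp}

Part~(1) is proved in~\cite{HerzigSatake}, part~(2) in \cite[Lemma~2.16, Theorem~3.1]{Herzigreps} and \cite[Theorem~1.2]{HV}, part~(3) in \cite[Section~6]{Herzigreps}, and part~(4) in \cite[Theorem~1.2]{AHV}.
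The references treat $\cInd_K^G(\sigma)$, and we use that version in section~\ref{sectionparam}.
The statements pass to a fixed central character because the source, target and cokernel of~$\iota$ are graded by the valuations of the rational characters of~$G$, and so are free over the group ring of $Z/Z(\mO)$.
They remain true over any field containing~$\cbF_p$.

A nonzero subrepresentation of~$I_\sigma$ contains a Serre weight, so part~(3) gives the following.

\begin{corollary}\label{submodules}
Every nonzero subrepresentation of~$I_\sigma$ contains $hI_\sigma$ for some nonzero $h \in \mH(\sigma)$.
\end{corollary}

\subsection{Derived Jacquet modules.}
This paragraph is only used in section~\ref{sectionparam}.
By~\cite{Heyer}, the functor $\Ind_{\lbar P}^G$ has a left adjoint on derived categories of smooth representations. Its homology functors~$\sL_j$ commute with filtered colimits, and~$\sL_0$ is the functor of $\lbar N$-coinvariants. One has
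\[
\sL_j(\cInd_K^G\sigma) = \cInd_{K_M}^M H_j(\lbar N_0, \sigma), \qquad \text{where } H_j(\lbar N_0, \sigma) = H^j(\lbar N_0, \sigma^\vee)^\vee.
\]
The spectral sequence of the adjunction gives a Hecke-equivariant exact sequence
\begin{equation}\label{fiveterm}
0 \to \Ext^1_{K_M}(\sigma_M, \pi) \to \Ext^1_K(\sigma, \Ind_{\lbar P}^G\pi) \to \Hom_M(\sL_1(\cInd_K^G \sigma), \pi) \to \Ext^2_{K_M}(\sigma_M, \pi).
\end{equation}
If~$G$ has semisimple rank one, with nontrivial Weyl element~$s$, and $P = B$, the geometrical lemma~\cite{Heyergeometric} gives
\begin{equation}\label{geometric}
\sL_1(\Ind_{\lbar B}^G \pi) = \begin{cases} 0 & \text{if } F \ne \bQ_p,\\ \pi^s \otimes \delta & \text{if } F = \bQ_p, \end{cases}
\end{equation}
for a character~$\delta$ of~$T$ independent of~$\pi$.

\section{Groups of semisimple rank one.}\label{rankone}
In this section~$G$ has a single simple root~$\alpha$, and $N = U \cong F$.
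The coefficients are an arbitrary field $C \supset \cbF_p$, and representations have a fixed central character with values in~$C^\times$.
Choose $t \in T^+$ generating $T/T(\mO)Z \cong \bZ$, and put $N_m = t^mN_0t^{-m}$. The Hecke algebras are~$C[\sT]$, where $\sT = \sT_t$.
Write $q = |k| = p^f$, and let~$e$ be the ramification index of~$F$.

\subsection{Cohomology of Serre weights.}
Given~$\chi$, define $1 \leq r \leq q-1$ by $\chi(\alpha^\vee(x)) = x^r$, and write $r = \sum_{j=0}^{f-1} r_jp^j$ in base~$p$.

\begin{lemma}\label{Hone}
The characters of~$T(k)$ occurring in $H^1(N_0, \sigma_\chi)$ are the $\chi\alpha^{-(r_j+1)p^j}$, together with the $\chi\alpha^{-p^j}$ if $e > 1$. The same holds for $H_1(\lbar N_0, \sigma_\chi)$.
\end{lemma}
\begin{proof}
The restriction of~$\sigma_\chi$ to $\SL_2(k)$ is the tensor product of the Frobenius twists of the $\Sym^{r_j}$.
The map $x \mapsto \prod_j \exp(x^{p^j}Y_j)$, with truncated exponentials, identifies $C[N(k)]$ with $C[Y_0, \ldots, Y_{f-1}]/(Y_j^p)$, and~$\sigma_\chi$ with its quotient by the $Y_j^{r_j+1}$.
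Lift the~$Y_j$ to $T(k)$-eigenvectors in $C[[N_0]]$; the character of~$Y_j$ is~$\alpha^{p^j}$.
Complete them to a system of power series coordinates using eigenvectors in the kernel of $C[[N_0]] \to C[N(k)]$. Each character~$\alpha^{p^j}$ occurs $e-1$ times among the added coordinates.
Then~$\sigma_\chi$ is a tensor product of cyclic modules in one variable, and the Koszul complex gives the first claim.
The second follows by applying the first to~$\sigma_\chi^\vee$ and~$\lbar N$.
\end{proof}

Write $\chi \to \chi'$ if~$\chi'$ is one of the characters in lemma~\ref{Hone}.

\begin{lemma}\label{paths}
Assume $F \ne \bQ_p$. For every $n \in \bZ$ there is a path $\chi \to \cdots \to \chi\alpha^n$ of positive length.
\end{lemma}
\begin{proof}
If $e > 1$ we have $\chi \to \chi\alpha^{-1}$, and we are done. So assume $f \geq 2$.
Multiplying~$\chi$ by~$\alpha^{-n}$ replaces~$r$ by $r - 2n$ modulo $q-1$.

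We claim that there is a path from~$\chi$ to $\chi\alpha^{-p^{j+1}}$, unless $r = cp^j$ with $1 \leq c \leq p-2$.
Rotating the digits, we can assume $j = 0$.
If $r_0 = p-1$, one step suffices.
Otherwise $r = r_0 + pm$ with $m \geq 1$, and $\chi \to \chi' = \chi\alpha^{-(r_0+1)}$ replaces~$r$ by $r' = (p-2-r_0) + p(m-1)$.
If $r' \ne 0$, its lowest digit gives $\chi' \to \chi'\alpha^{-(p-1-r_0)} = \chi\alpha^{-p}$.
If $r' = 0$, then $r_0 = p-2$ and the exponent attached to~$\chi'$ is~$q-1$. Its highest digit gives $\chi' \to \chi'\alpha^{-q} = \chi\alpha^{-p}$. This proves the claim.

So there is a path from~$\chi$ to~$\chi\alpha^{-p}$ unless $1 \leq r \leq p-2$.
In that case, the exponents attached to $\chi\alpha^{-i}$ for $0 \leq i < p$ lie in $[1, p-2] \cup [q+2-2p, q-1]$, whereas $p \leq cp^{f-1} \leq q-2p$ for $1 \leq c \leq p-2$.
Hence we can apply the claim~$p$ times with $j = f-1$, and again reach $\chi\alpha^{-p}$.
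Since~$\alpha$ has order prime to~$p$ on~$T(k)$, the lemma follows.
\end{proof}

\subsection{Generic ordinary parts.}
For the rest of this section we assume $F \ne \bQ_p$.
Let~$D$ be the monoid generated by~$N_0$ and~$t$. By a $D$-module we mean a $C[D]$-module which is smooth for~$N_0$.
The cohomology of a $D$-module~$\pi$ carries the operator
\[
\phi : H^i(N_0, \pi) \xrightarrow{t} H^i(N_1, \pi) \xrightarrow{\mathrm{cores}} H^i(N_0, \pi),
\]
and we put
\[
\sO^i(\pi) = H^i(N_0, \pi) \otimes_{C[\phi]} C(\phi).
\]
The~$\sO^i$ form a $\delta$-functor commuting with filtered colimits.
They vanish on $t$-power torsion modules, since every cohomology class comes from a finite-dimensional $N_0$-submodule.
When~$\pi$ is a $G$-representation, $T(\mO)$ acts smoothly on~$\sO^i(\pi)$.

A \emph{finite model} of a $G$-representation~$\pi$ is a map of $D$-modules $\pi^+ \to \pi$, with $t$-power torsion kernel and cokernel, such that every $H^i(N_0, \pi^+)$ is finitely generated over~$C[\phi]$.
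It induces isomorphisms on the~$\sO^i$.

\begin{lemma}\label{ordinary}
\leavevmode
\begin{enumerate}
\item $I_\chi$ has a finite model, and $\sO^i(I_\chi) \cong H^i(N_0, \sigma_\chi) \otimes C(\phi)$ as $T(\mO)$-representations.
\item Every nonzero element of~$C[\sT]$ is bijective on $\sO^0(I_\chi)$, and~$\sT$ is nilpotent on $\sO^1(I_\chi)$.
\item If $\chi$ occurs in $\sO^0(\pi)$, then~$I_\chi$ embeds in~$\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n \geq 0$ put
\[
I_\chi^{\geq n} = \bigoplus_{m \geq n} C[N_0]\,t^m\sigma_\chi = C[D] \otimes_{C[N_n]} t^n\sigma_\chi \subset I_\chi.
\]
By the Iwasawa decomposition, $I_\chi/I_\chi^{\geq n}$ is $t$-power torsion.
By Shapiro's lemma, the $m$-th summand has cohomology $H^i(N_0, \sigma_\chi)$, and~$\phi$ maps it isomorphically to the cohomology of the next one. This proves~(1).

Let~$v_\chi$ span $\sigma_\chi^{N(k)}$.
Proposition~\ref{Satake}(2) and~\eqref{opencell} show that $\sT v_\chi = \phi v_\chi$, which gives the first half of~(2).
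For the second half, it suffices to prove that~$\sO^1$ vanishes on $I_\chi[\sT^{-1}] = \Ind_{\lbar B}^G C[t^{\pm 1}]$, because $\sO^1(I_\chi)$ is finite-dimensional over~$C(\phi)$.
The functions supported on the open cell form an $N_0$-acyclic subspace, and~$N_0$ acts trivially on the quotient.
On~$H^1$ with trivial coefficients, corestriction from~$N_m$ to~$N_0$ is composition with the transfer $N_0 \to N_m$, which is multiplication by the index.
If $N_m = \varpi^a\mO$, the index~$q^a$ has valuation $a[F:\bQ_p] \geq 2a$. So the transfer takes values in~$pN_m$ for large~$m$, and~$\phi$ is nilpotent.

For~(3), note that the pro-$p$ part of~$T(\mO)$ has nonzero invariants on the $\chi$-isotypic part of~$\sO^0(\pi)$.
Clearing denominators, we find $v \in \pi^{N_0}$ which is not $\phi$-torsion and on which~$T(\mO)$ acts by~$\chi$.
It is fixed by $\lbar N(\varpi^m\mO)$ for some $m \geq 1$.
By the Iwahori decomposition, replacing~$v$ by~$\phi v$ decreases~$m$ as long as $m > 1$, so we can assume $m = 1$.
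Then
\[
v' = \sum_{n \in N(\varpi\mO)/N_1} ntv
\]
is a $\chi$-eigenvector for the preimage of~$\lbar B(k)$ in~$K$.
It defines a map $\Ind_{\lbar B(k)}^{G(k)}\chi \to \pi$, which sends the function supported on the big cell with value~$1$ on~$N(k)$ to~$\phi v$.
By proposition~\ref{Satake}(2), this function is a highest weight vector of a copy of~$\sigma_\chi$.
We obtain a map $I_\chi \to \pi$ with $v_\chi \mapsto \phi v$.
It sends $h(\sT)v_\chi$ to $h(\phi)\phi v$, which is nonzero if $h \ne 0$, so it is injective by corollary~\ref{submodules}.
\end{proof}

Fix~$n_0$ such that $\sT^{n_0}$ kills $\sO^1(I_\chi)$ for all~$\chi$.
By lemma~\ref{ordinary}(2), the map $\sO^0(I_\chi) \to \sO^0(I_\chi/\sT^{n_0})$ is zero, and the connecting map is an isomorphism
\begin{equation}\label{connecting}
\sO^0(I_\chi/\sT^{n_0}) \cong \sO^1(I_\chi) \ne 0.
\end{equation}
So $I_{\chi'}$ embeds in $I_\chi/\sT^{n_0}$ whenever $\chi \to \chi'$. Lemma~\ref{paths} now gives the following.

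\begin{corollary}\label{rankonesubquotient}
$I_{\chi\alpha^n}$ is a subquotient of~$I_\chi$ for every $n \in \bZ$.
\end{corollary}

\subsection{Finite models.}

\begin{lemma}\label{models}
Assume that~$Q$ has a finite model.
\begin{enumerate}
\item If $I \subset Q$ is isomorphic to some~$I_\chi$, then~$Q/I$ has a finite model.
\item If $V \subset Q$ is a subrepresentation with $\sO^0(V) = 0$, then $\sO^1(V) = 0$ and~$Q/V$ has a finite model.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j: Q^+ \to Q$ be a finite model.
For large~$n$, the subspace $t^n\sigma_\chi \subset I$ lies in the image of~$j$, and we choose a linear lift $s : t^n\sigma_\chi \to Q^+$.
The vectors $us(y) - s(uy)$, for $u \in N_n$ and $y \in t^n\sigma_\chi$, span a finite-dimensional subspace of~$\ker j$, so they are killed by some~$t^m$.
Then $t^mst^{-m}$ is $N_{n+m}$-linear, and it extends to a $D$-linear map $I_\chi^{\geq n+m} \to Q^+$ lifting the inclusion.
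This map is injective, and its cokernel is a finite model of~$Q/I$ by the long exact sequence in cohomology.

For~(2), put $V^+ = j^{-1}(V)$.
Then $H^0(N_0, V^+)$ is a torsion submodule of the finitely generated $C[\phi]$-module $H^0(N_0, Q^+)$, so it is finite-dimensional.
Hence the dual of~$V^+$ is finitely generated over the noetherian ring~$C[[N_0]]$, and all $H^i(N_0, V^+)$ are finite-dimensional.
It follows that $\sO^1(V) = 0$, and that $Q^+/V^+$ is a finite model of~$Q/V$.
\end{proof}

We call~$Q$ \emph{pure} if it has a finite model and $\sO^0(V) \ne 0$ for every nonzero subrepresentation $V \subset Q$.
By lemma~\ref{ordinary}(3), every such~$V$ then contains some~$I_\chi$. In particular, a pure representation has no nonzero admissible subrepresentation.
By corollary~\ref{submodules}, $I_\chi$ is pure.

\begin{lemma}\label{purify}
If~$Q$ has a finite model, it has a pure quotient~$\lbar Q$ such that $\sO^0(Q) \to \sO^0(\lbar Q)$ is bijective and every map from~$Q$ to a pure representation factors through~$\lbar Q$.
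\end{lemma}
\begin{proof}
By Zorn's lemma there is a subrepresentation $V \subset Q$ which is maximal subject to $\sO^0(V) = 0$. Put $\lbar Q = Q/V$.
It is pure by maximality and lemma~\ref{models}(2), which also gives the claim about~$\sO^0$.
If $V' \subset V$, then $\sO^1(V') = 0$ by the same lemma, and so $\sO^0(V/V') = 0$. Hence every map from~$V$ to a pure representation is zero.
\end{proof}

\subsection{Good quotients.}\label{goodquotients}
Fix~$\chi$, and let~$Y$ be the pure quotient of $I_\chi/\sT^{n_0}$ given by lemmas~\ref{models}(1) and~\ref{purify}. It is nonzero by~\eqref{connecting}.
We call a quotient~$Q$ of~$I_\chi$ \emph{good} if it is pure, the map $I_\chi \to Y$ factors through~$Q$, and $\sO^0(Q) \to \sO^0(Y)$ is zero.
We have seen that~$I_\chi$ itself is good.
The next proposition says that good quotients can be cut down inside any prescribed subrepresentation.

\begin{pp}\label{cutdown}
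Let~$Q$ be good, and let $V \subset Q$ be a nonzero subrepresentation.
There is a good quotient~$Q'$ of~$Q$ such that $V \cap \ker(Q \to Q')$ contains some~$I_{\chi'}$.
\end{pp}
\begin{proof}
Since~$Q$ is pure, there is $I \cong I_{\chi'}$ in~$V$.
The map $I \to Y$ is zero on $\sO^0(I) \ne 0$, so it is not injective.
Replacing~$I$ by~$hI$ as in corollary~\ref{submodules}, we can assume that it is zero.
Put $I' = \sT^{n_0}I$, so that~$Q/I'$ has a finite model and maps to~$Y$.

The connecting map $\sO^0(Q/I') \to \sO^1(I')$ is already surjective on $\sO^0(I/I')$, by~\eqref{connecting}, and its kernel is the image of~$\sO^0(Q)$.
So $\sO^0(Q/I')$ is spanned by the images of $\sO^0(I/I')$ and~$\sO^0(Q)$.
Both map to zero in~$\sO^0(Y)$.
By lemma~\ref{purify}, the pure quotient~$Q'$ of~$Q/I'$ is good, and $I' \subset V \cap \ker(Q \to Q')$.
\end{proof}

\section{Proof of the main theorem.}
We return to a general~$G$ and to coefficients in~$\cbF_p$, and we assume $F \ne \bQ_p$.

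\subsection{Generic central characters.}\label{genericcentral}
Fix $\alpha \in \Delta$ and a character~$\chi$, and let $P = MN$ be the standard parabolic subgroup with $M = M_\alpha$.
The endomorphism ring~$A$ of $\cInd_{Z_M(\mO)Z}^{Z_M}(\chi\zeta)$ is a Laurent polynomial ring, spanned by the image of~$Z_M$.
Let~$C$ be its fraction field, which is countable, and let $\omega : Z_M \to C^\times$ be the tautological character.
Replacing~$\chi$ by~$\chi\alpha^n$ does not change $(C, \omega)$.

We apply section~\ref{rankone} to $C[M]$-representations with central character~$\omega$, and write~$I^M_{\chi'}$ for the compact inductions considered there.
We regard their parabolic inductions as objects of~$\mA$, and abbreviate $\Ind = \Ind_{\lbar P}^G$.
By proposition~\ref{Satake}(2), $\Ind I^M_{\chi'}$ is a localization of~$I_{\chi'}$ at a set of nonzero Hecke operators.
With corollary~\ref{submodules}, this gives the following.

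\begin{lemma}\label{localization}
Every finitely generated subrepresentation of $\Ind I^M_{\chi'}$ embeds in~$I_{\chi'}$, and every nonzero subrepresentation contains a copy of~$I_{\chi'}$.
\end{lemma}

We can now prove part~(1) of theorem~\ref{maintheorem}.
By corollary~\ref{rankonesubquotient} and exactness of induction, $I_{\chi\alpha^n}$ is a subquotient of $\Ind I_\chi^M$.
Being finitely generated, it is a subquotient of a finitely generated subrepresentation, hence of~$I_\chi$.
Varying~$\alpha$, we find that~$I_{\chi'}$ is a subquotient of~$I_\chi$ for all $\chi, \chi'$.
Finally, $I_\sigma$ and~$I_{\chi_\sigma}$ embed in each other, by proposition~\ref{Satake}(3).

\begin{corollary}\label{mapstoJ}
If $J \in \mA$ is injective and nonzero, then $\Hom_G(I_\chi, J) \ne 0$ for all~$\chi$.
\end{corollary}
\begin{proof}
There is a nonzero map $I_\sigma \to J$ for some~$\sigma$. Since~$I_\sigma$ is a subquotient of~$I_\chi$, injectivity of~$J$ gives the claim.
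\end{proof}

\subsection{Subrepresentations of parabolic inductions.}
For a $G$-subrepresentation $V \subset \Ind Q$, put
\[
V^\flat = \{y \in Q : [N', y] \in V \text{ for all sufficiently large } N'\}.
\]
By~\eqref{opencell} this is an $\cbF_p[M]$-subrepresentation of~$Q$, and so an $A$-submodule.

\begin{lemma}\label{flat}
If~$Q$ is pure and $V \ne 0$, then $V^\flat \ne 0$.
\end{lemma}
\begin{proof}
Choose a nonzero map $u: I_\sigma \to V$. It corresponds to a nonzero map $u_M : I^M \to Q$, where~$I^M$ is the compact induction of $\sigma_M \otimes C$ with central character~$\omega$.
Let~$\sigma'$ be the $M$-regular weight with $\sigma'_M = \sigma_M$.
Applying proposition~\ref{Satake}(4) to each $\beta \in \Delta(\sigma) \setminus \{\alpha\}$, with $z \in Z_M$, we find maps
\[
I_\sigma \to I_{\sigma'} \xrightarrow{\rho} I_\sigma
\]
whose composite acts on~$I^M$ as a unit times $\prod_\beta(1 - \beta^\vee(\varpi)^{-1})$.
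This is a polynomial $h \in C[\sT]$ with $h(0) \ne 0$.
Indeed, if $\langle\alpha, \beta^\vee\rangle < 0$ then $\beta^\vee(\varpi)^{-1}$ is a scalar multiple of a positive power of~$\sT$. Otherwise it lies in~$Z_M$, and its image under~$\omega$ is transcendental over~$\cbF_p$.

We claim that $I^M/hI^M$ is admissible over~$C$.
Since $h(0) \ne 0$, it does not change on inverting~$\sT$.
By proposition~\ref{Satake}, $I^M[\sT^{-1}]$ embeds in $\Ind_{\lbar B \cap M}^M C[t^{\pm 1}]$, with cokernel killed by some $h_1 \ne 0$.
So $I^M/hI^M$ is a subquotient of the admissible representation $\Ind_{\lbar B \cap M}^M (C[t^{\pm 1}]/hh_1)$, which proves the claim.

Since~$Q$ has no nonzero admissible subrepresentation, it follows that $u_Mh \ne 0$, and therefore $u\rho \ne 0$.
As~$\sigma'$ is $M$-regular, $u\rho$ sends a nonzero vector of~$\sigma'_M$ to a function $[N_0, y]$ with $y \ne 0$. By~\eqref{opencell}, $y \in V^\flat$.
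\end{proof}

\subsection{End of proof.}
Let $J \in \mA$ be injective and nonzero.
Fix $\alpha$ and~$\chi$ as in section~\ref{genericcentral}, and let $I^M_\chi \to Y$ be the quotient constructed in section~\ref{goodquotients}.
Put $\Pi = \Ind I_\chi^M$. This is a countable set, so we can list as $w_1, w_2, \ldots$ the elements of~$\Pi$ with nonzero image in $\Ind Y$.

We construct good quotients $I_\chi^M = Q_0 \to Q_1 \to \cdots$ and compatible $G$-linear maps
\[
\theta_n : R_n = \ker(\Pi \to \Ind Q_n) \to J
\]
such that~$\theta_n$ is nonzero on $R_n \cap \cbF_p[G]w_n$ for all $n \geq 1$. We start with $R_0 = 0$.

Assume given~$Q_{n-1}$ and~$\theta_{n-1}$.
Let~$V$ be the image of $\cbF_p[G]w_n$ in $\Ind Q_{n-1}$. It is nonzero, because $\Pi \to \Ind Y$ factors through $\Ind Q_{n-1}$.
By lemma~\ref{flat}, the $C$-span of~$V^\flat$ is a nonzero $C[M]$-subrepresentation of~$Q_{n-1}$.
Proposition~\ref{cutdown} gives a good quotient~$Q_n$, and a subrepresentation $I \cong I^M_{\chi'}$ of this span which maps to zero in~$Q_n$.
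Clearing denominators in~$A$, we see that $V^\flat \cap I \ne 0$. Hence $V \cap \Ind I$ is a nonzero subrepresentation of $R_n/R_{n-1}$.
By lemma~\ref{localization} it contains~$I_{\chi'}$.
By corollary~\ref{mapstoJ} and the injectivity of~$J$, there is a map
\[
\eta: R_n \to R_n/R_{n-1} \to J
\]
which is nonzero on $R_n \cap \cbF_p[G]w_n$.
Let~$\theta'$ be any extension of~$\theta_{n-1}$ to~$R_n$.
At least one of~$\theta'$ and $\theta' + \eta$ is nonzero on $R_n \cap \cbF_p[G]w_n$, and we take it to be~$\theta_n$.

Now extend the union of the~$\theta_n$ to a map $\theta: \Pi \to J$.
Its kernel is a subrepresentation containing none of the~$w_n$, so it maps to zero in $\Ind Y$.
Hence $\Ind Y$ is a quotient of $\theta(\Pi) \subset J$.
Since~$Y$ is pure and nonzero, it contains some~$I^M_{\chi'}$, and so $\Ind Y$ contains~$I_{\chi'}$.
By part~(1), every~$I_\sigma$ is a subquotient of~$J$. Every irreducible object is a quotient of some~$I_\sigma$, so this proves part~(2).

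A nonzero stable localizing subcategory contains a nonzero injective object, hence every~$I_\sigma$.
Being closed under extensions, it contains $\cInd_{KZ}^G(\tau)$ for every finite-dimensional smooth~$\tau$ with central character~$\zeta$.
Every object of~$\mA$ is a quotient of a direct sum of these, which proves part~(3). \qed

\section{Parametrizations.}\label{sectionparam}
We prove theorem~\ref{parametrization}. Fix a parametrization $(X, f_\sigma)$.
Let~$\Psi_\chi$ be the set of smooth characters $\psi: T \to \cbF_p^\times$ extending~$\zeta$ and~$\chi$.
It is a torsor under the torus with character lattice $\Lambda = T/T(\mO)Z$.
The Satake transform identifies it with a dense open subset of $\Spec\mH(\sigma)$ whenever $\chi_\sigma = \chi$.

The representation $\Ind_{\lbar B}^G\psi$ is admissible and indecomposable, and it contains each such~$\sigma$ with Hecke eigenvalue~$\psi$.
So the point $f(\psi) = f_\sigma(\psi)$ does not depend on~$\sigma$.
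Since~$X$ is separated, it suffices to prove that it does not depend on~$\psi$ either.

\subsection{Relations from Levi subgroups.}
Let $\alpha \in \Delta$, with reflection~$s_\alpha$, and put $M = M_\alpha$.
We write $\chi \to \chi'$ for the relation of lemma~\ref{Hone} for~$M$, and~$\delta_\alpha$ for the character in~\eqref{geometric}.

\begin{lemma}\label{relations}
\leavevmode
\begin{enumerate}
\item Assume $F \ne \bQ_p$. If $\chi \to \chi'$ and $\psi \in \Psi_{\chi'}$, then $f(\psi) = f_{\sigma_\chi}(x)$ for a point~$x$ depending only on~$\psi|_{Z_M}$.
\item Assume $F = \bQ_p$. Then $f(\psi) = f(s_\alpha(\psi)\delta_\alpha)$ for all~$\psi$, and $\delta_\alpha = \alpha^{-1}$ on~$T(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sigma = \sigma_\chi$, and let $\sL = \sL_1(\cInd_{K_M}^M\sigma_M)$, formed with respect to the Borel subgroup of~$M$.
For any character~$\psi'$ of~$T$ extending~$\zeta$, we have from~\eqref{fiveterm} a Hecke-equivariant exact sequence of finite-dimensional spaces
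\[
\Ext^1_{K_M}(\sigma_M, \Ind_{\lbar B \cap M}^M\psi') \to \Hom_T(\sL, \psi') \to \Ext^2_{T(\mO)}(\chi, \psi').
\]
The first term embeds in $\Ext^1_K(\sigma, \Ind_{\lbar B}^G\psi')$, again by~\eqref{fiveterm}. The Hecke algebra acts on the last term through~$\psi'$.
So every system of eigenvalues on $\Hom_T(\sL, \psi')$ defines a point of $\Spec\mH(\sigma)$ mapping to~$f(\psi')$.

In case~(1), $\Hom_T(\sL, \psi) \ne 0$ by lemma~\ref{Hone}, and $\sL[\sT^{-1}] = 0$ by proposition~\ref{Satake}(2) and~\eqref{geometric}.
So the unique system of eigenvalues on this space is given by $\sT = 0$ and~$\psi|_{Z_M}$.

In case~(2), take $\chi = \psi|_{T(k)}$. The same results show that $\sL[\sT^{-1}] = (\cInd_{T(\mO)}^T\chi)^{s_\alpha} \otimes \delta_\alpha$.
Hence there is a nonzero map $\sL \to s_\alpha(\psi)\delta_\alpha$ with eigenvalue~$\psi$, which proves the first claim.
By lemma~\ref{Hone}, $T(k)$ acts on~$\sL$ by $\chi\alpha^{-(r+1)} = s_\alpha(\chi)\alpha^{-1}$, which proves the second.
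\end{proof}

\subsection{The case $F \ne \bQ_p$.}
By lemma~\ref{paths}, every~$\chi'$ is the target of an arrow.
So lemma~\ref{relations}(1) shows that $f(\psi)$ is unchanged when~$\psi$ is multiplied by $\nu \circ \alpha$, for $\alpha \in \Delta$ and~$\nu$ an unramified character of~$F^\times$.
These characters generate $\Hom(\Lambda, \cbF_p^\times)$.
Hence~$f$ takes a constant value~$c(\chi)$ on~$\Psi_\chi$, and so does~$f_{\sigma_\chi}$ on all of $\Spec\mH(\sigma_\chi)$.
Lemma~\ref{relations}(1) now gives $c(\chi) = c(\chi')$ whenever $\chi \to \chi'$, and by lemma~\ref{paths} all the~$c(\chi)$ are equal.

\subsection{The case $F = \bQ_p$.}
Here the root system is irreducible of rank at least two.
By lemma~\ref{relations}(2), for each $w \in W$ there is a character~$\delta_w$ such that
\begin{equation}\label{Weyl}
f(\psi) = f(w(\psi)\delta_w) \text{ for all } \psi.
\end{equation}
By proposition~\ref{Satake}(1), $\Spec\mH(\sigma_\chi)$ is the affine toric variety with open orbit~$\Psi_\chi$ attached to the cone $\Sigma \subset \Hom(\Lambda, \bR)$ spanned by the simple roots.
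So~\eqref{Weyl} implies that $f|_{\Psi_\chi}$ extends to the affine toric variety of~$w\Sigma$, for every $w \in W$.

Let~$\lbar\Psi$ be the toric compactification of~$\Psi_\chi$ given by the fan of Weyl chambers.
Since the root system is irreducible, the inverse Cartan matrix has positive entries. So every nonzero dominant vector lies in the interior of~$\Sigma$.
Hence each affine chart of~$\lbar\Psi$ maps to the toric variety of some~$w\Sigma$, in such a way that the complement of the open orbit goes to the fixed point.
As~$X$ is separated, we obtain a morphism $\lbar\Psi \to X$ extending~$f$ which is locally constant on the boundary $\lbar\Psi \setminus \Psi_\chi$.
The boundary is connected, because $\dim\lbar\Psi \geq 2$, and so it maps to a single point.

Let $X' \subset X$ be an affine open neighbourhood of this point.
The complement of the preimage of~$X'$ is complete and contained in the affine variety~$\Psi_\chi$, hence finite.
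Since~$\lbar\Psi$ is normal and complete of dimension at least two, every regular function on the preimage of~$X'$ is constant.
Therefore~$f$ takes a constant value~$c(\chi)$ on~$\Psi_\chi$, and~$f_\sigma$ is constant with value~$c(\chi_\sigma)$.

It remains to compare the~$c(\chi)$.
Choose a short simple root~$\alpha$. It has a neighbour~$\beta$ in the Dynkin diagram, and $\langle\alpha, \beta^\vee\rangle = -1$.
So~$\alpha$ is not divisible by two in~$X^*(T)$, and~$M_\alpha$ is the product of~$\GL_2$ and a torus.
By~\cite{Breuil}, for each~$\chi$ there is an irreducible admissible supersingular representation of~$M_\alpha$, on which~$Z$ acts by~$\zeta$, containing weights with characters~$\chi$ and~$s_\alpha(\chi)$.
Its parabolic induction is admissible and indecomposable, and it contains $\sigma$ and~$\sigma'$ with $\chi_\sigma = \chi$ and $\chi_{\sigma'} = s_\alpha(\chi)$.
Hence $c(\chi) = c(s_\alpha(\chi))$.
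Together with lemma~\ref{relations}(2), this gives $c(\chi) = c(\chi\alpha^{-1})$ for all~$\chi$.
By~\eqref{Weyl}, the same holds for every $W$-conjugate of~$\alpha$.
The short roots generate the root lattice, so all the~$c(\chi)$ are equal. \qed

\end{document}
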